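\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[left=2.7cm,right=2.7cm,top=2.5cm,bottom=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title[A short proof of logarithmic power growth]
{A short proof of logarithmic power growth for positive strongly
Kreiss bounded operators on $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Arnold recently showed that the powers of a positive strongly Kreiss
bounded operator $T$ on $L^p$, $1<p<\infty$, grow at most like a power
of $\log N$. We give a short proof of this theorem, in the explicit form
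\[
\norm{T^N}\leq 14K\bigl(\log_2(N+1)\bigr)^{2\log_2(14K)},
\qquad N\geq1,
\]
where $K$ is the strong Kreiss constant of $T$. The idea is to average
the numbers $\log\norm{T^nx}$ over blocks of consecutive integers. This
average increases by at most a constant when a block of length $m$ is
moved forward by $O(m^2)$, and a chain of $O(\log\log N)$ blocks leads
from $\{0\}$ to $\{N\}$. No vector-valued lifting, bootstrap or adjoint
operator is needed.
\end{abstract}

\maketitle


\section{Introduction}

A bounded operator $T$ on a nonzero complex Banach space is called
\emph{strongly Kreiss bounded} when its spectrum lies in the closed unit
disc and, for some constant $K$,
\[
\norm{(\lambda-T)^{-n}}\leq\frac{K}{(\abs\lambda-1)^n},
\qquad \abs\lambda>1,\quad n\geq1.
\]
The least such $K$ is written $C_{SK}(T)$. For $s>0$, Euler's formula
expresses $e^{-s}e^{sT}$ as the limit of
$(\lambda_n-1)^n(\lambda_n-T)^{-n}$, where $\lambda_n=1+n/s$. Hence
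\begin{equation}\label{eqSK}
\norm{e^{-s}e^{sT}}\leq K,\qquad s>0,
\end{equation}
and letting $s\to0$ shows that $K\geq1$. The resolvent condition will
enter our argument only through \eqref{eqSK}.

How fast the powers of such an operator can grow depends on the space.
The best general bound is $O(\sqrt N)$, by a theorem of Lubich and
Nevanlinna \cite{LN}. For Hilbert spaces, Cohen, Cuny, Eisner and Lin
\cite[Theorem 4.5]{CCEL} lowered it to a power of $\log N$. For $L^p$,
$1<p<\infty$, Arnold and Cuny \cite{AC} found the optimal rate up to
logarithmic factors, namely $N^{\abs{1/2-1/p}}$.

For positive operators on $L^p$, Arnold and Cuny also obtained the bound
$N^{\min\{1/p,1/p'\}}$, again up to logarithmic factors, and asked
whether a power of $\log N$ alone would do
\cite[Proposition 5.2 and Question 5.8]{AC}. Deng, Lorist and Veraar
treated positive operators on Banach lattices and raised a related
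problem \cite[Theorem 4.6 and Problem 5.6]{DLV}.

Arnold \cite[Theorem 1.1]{Arnold} answered the question of \cite{AC} in
the affirmative. His proof starts from a polynomial bound on
$\sum_{n\leq N}\norm{T^nx}_p^p$ and improves the exponent repeatedly,
using a lifting of $T$ to $L^p(\Omega;\ell^p(\mathbb Z))$ and a passage
from local to global estimates. The result is then applied to both $T$
and $T^*$, and the two bounds are combined by duality.

In this note we give a direct proof of Arnold's theorem. It yields
explicit constants, which do not involve $p$.

\begin{thm}\label{thmMain}
Suppose that $T$ is positive and strongly Kreiss bounded on
$L^p(\Omega,\mu)$, where $1<p<\infty$ and $(\Omega,\mu)$ is any measure
space. Put $K:=C_{SK}(T)$ and $\kappa:=2\log_2(14K)$. Then
\[
\norm{T^N}\leq 14K\bigl(\log_2(N+1)\bigr)^{\kappa},
\qquad N\geq1.
\]
\end{thm}

The exponent $\kappa$ has to depend on $K$, since positive weighted
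shifts realize every power of $\log N$
\cite[Proposition 4.9]{CCEL}.

Our proof consists of one inequality for the norms along a single orbit
(Proposition \ref{propBlocks}), followed by a telescoping sum. It is
self-contained. The ideas that it shares with earlier work are listed in
Section \ref{secRemarks}.


\section{Preliminary estimates}

From now on $T$, $p$ and $K$ are as in Theorem \ref{thmMain}, and
$p'=p/(p-1)$. A positive operator $S$ satisfies $\abs{Sx}\leq S\abs x$.
Thus its norm can be computed on nonnegative functions, and
$0\leq S\leq S'$ implies $\norm S\leq\norm{S'}$.

The first lemma is a classical inequality from the Krivine calculus
\cite[Section 1.d]{LT}.

\begin{lemma}\label{lemKrivine}
If $S$ is a positive operator on $L^p$ and $u_1,\ldots,u_m\in L^p$ are
nonnegative, then
\[
\Bigl(\sum_i(Su_i)^p\Bigr)^{1/p}\leq Sf,
\qquad\text{where } f:=\Bigl(\sum_iu_i^p\Bigr)^{1/p}.
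\]
\end{lemma}

\begin{proof}
If $c\in\mathbb Q^m$ and $\norm c_{\ell^{p'}}\leq1$, then
$\sum_ic_iu_i\leq f$ by H\"older's inequality, so $\sum_ic_iSu_i\leq Sf$
almost everywhere. Take the supremum over these countably many $c$.
\end{proof}

The second lemma bounds sums of consecutive powers of $T$.

\begin{lemma}\label{lemSum}
If $m\leq d$ are positive integers with $d+m\leq4m^2$, then
\[
\Bigl\|\sum_{\abs{k-d}<m}T^k\Bigr\|\leq14Km.
\]
\end{lemma}

\begin{proof}
The function $\gamma_k(s):=e^{-s}s^k/k!$ is a probability density on
$(0,\infty)$ with mean and variance $k+1$. Let
$E:=\{s>0:\abs{s-(d+1)}\leq5m\}$. If $\abs{k-d}<m$, then $k+1\leq4m^2$
and $E$ contains every $s>0$ within distance $4m$ of $k+1$. So
$\int_E\gamma_k\geq3/4$ by Chebyshev's inequality. As $T$ is positive,
\[
0\leq\frac34\sum_{\abs{k-d}<m}T^k
\leq\sum_{k\geq0}\Bigl(\int_E\gamma_k(s)\,ds\Bigr)T^k
=\int_Ee^{-s}e^{sT}\,ds.
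\]
By \eqref{eqSK} the last operator has norm at most $10Km$, and
$40/3<14$.
\end{proof}


\section{Proof of the main theorem}

Fix $N\geq1$ and a nonnegative $x\in L^p$. We have to bound
$\norm{T^Nx}_p$, so we may suppose that $T^Nx\neq0$. Then
$a_n:=\norm{T^nx}_p>0$ for $0\leq n\leq N$. A \emph{block} is a nonempty
set of consecutive integers in $\{0,\ldots,N\}$, and its \emph{length}
is its number of elements. For a block $I$ we put
\[
\beta(I):=\frac1{\abs I}\sum_{n\in I}\log a_n.
\]

\subsection{Comparing two blocks}

The whole proof rests on the following inequality.

\begin{prop}\label{propBlocks}
Let $I$ and $J$ be blocks of length $m$, with $\max I<\min J$, both
contained in a block of length at most $4m^2$. Then
\[
\beta(J)-\beta(I)\leq\log(14K).
\]
\end{prop}

\begin{proof}
We have $J=I+d$ with $d\geq m$ and $d+m\leq4m^2$. Set
\[
u_n:=\frac{T^nx}{a_n},\qquad
f:=\Bigl(\sum_{i\in I}u_i^p\Bigr)^{1/p},\qquad
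g:=\Bigl(\sum_{j\in J}u_j^p\Bigr)^{1/p'}.
\]
The $u_n$ are unit vectors, so $\norm f_p\norm g_{p'}=m^{1/p}m^{1/p'}=m$.
For $i\in I$ and $j\in J$ we have $T^{j-i}u_i=(a_j/a_i)u_j$. Therefore,
for each $k\geq1$,
\[
\sum_{\substack{i\in I,\ j\in J\\ j-i=k}}\frac{a_j}{a_i}
=\int_\Omega\sum_{\substack{i\in I,\ j\in J\\ j-i=k}}
(T^ku_i)\,u_j^{p-1}\,d\mu
\leq\int_\Omega\Bigl(\sum_{i\in I}(T^ku_i)^p\Bigr)^{1/p}g\,d\mu
\leq\int_\Omega(T^kf)\,g\,d\mu,
\]
by H\"older's inequality for finite sums and Lemma \ref{lemKrivine}.
Every difference $k=j-i$ satisfies $\abs{k-d}<m$. Summing over these $k$
and using Lemma \ref{lemSum}, we get
\begin{equation}\label{eqRatios}
\sum_{i\in I}\sum_{j\in J}\frac{a_j}{a_i}
\leq\Bigl\|\sum_{\abs{k-d}<m}T^k\Bigr\|\,\norm f_p\norm g_{p'}
\leq14Km^2.
\end{equation}
Now $\beta(J)-\beta(I)$ is the average of the $m^2$ numbers
$\log(a_j/a_i)$, so the claim follows from the concavity of the
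logarithm.
\end{proof}

\subsection{Conclusion}

Write $c:=\log(14K)>0$. Let $m_r:=2^{2^r-1}$ and
$L:=\lfloor\log_2\log_2(N+1)\rfloor$, so that
\[
m_0=1,\qquad m_{r+1}=2m_r^2,\qquad 2m_L\leq N+1<4m_L^2.
\]
For $0\leq r\leq L$, let $I_r$ consist of the first $m_r$ elements of
$\{0,\ldots,N\}$, and $J_r$ of the last $m_r$. We check that $\beta$
increases by at most $c$ at each of the $2L+1$ steps of the chain
\[
\{0\}=I_0,\ I_1,\ \ldots,\ I_L,\ J_L,\ \ldots,\ J_1,\ J_0=\{N\}.
\]

Let $r<L$. Cut $I_{r+1}$ into $2m_r$ blocks $Q$ of length $m_r$. The
first of them is $I_r$, so Proposition \ref{propBlocks} gives
$\beta(Q)\leq\beta(I_r)+c$ for every $Q$ (this is trivial for $Q=I_r$).
Since $\beta(I_{r+1})$ is the average of the numbers $\beta(Q)$,
\[
\beta(I_{r+1})\leq\beta(I_r)+c.
\]
Cut $J_{r+1}$ in the same way. This time $J_r$ is the last piece, so
$\beta(J_r)\leq\beta(Q)+c$ for every piece $Q$, and averaging gives
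\[
\beta(J_r)\leq\beta(J_{r+1})+c.
\]
Finally, as $2m_L\leq N+1<4m_L^2$, the proposition applies directly to
$I_L$ and $J_L$:
\[
\beta(J_L)\leq\beta(I_L)+c.
\]

Adding these inequalities, we find $\log a_N-\log a_0\leq(2L+1)c$.
In other words,
\[
\norm{T^Nx}_p\leq(14K)^{2L+1}\norm x_p
=14K\,(2^L)^\kappa\norm x_p
\leq14K\bigl(\log_2(N+1)\bigr)^\kappa\norm x_p,
\]
which proves Theorem \ref{thmMain}. \qed


\section{Remarks}\label{secRemarks}

\begin{remark}[Relation with Arnold's proof]
We have kept two features of \cite{Arnold}: the use of Lemma
\ref{lemKrivine} on a piece of an orbit, and the passage between the
scales $m$ and $m^2$, repeated about $\log\log N$ times. The latter goes
back at least to the Hilbert space theorem of \cite{CCEL}. Lemma
\ref{lemSum} takes the place of the estimates derived from Stirling's
formula in \cite{CCEL,AC,Arnold}.

What changes is the quantity being averaged. Means of $a_n^p$ can be
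followed from $\{0\}$ up to a long block, but bounding $a_N$ by such a
mean in the obvious way costs a power of $N$. In \cite{Arnold} this loss
is avoided by bringing in an orbit of $T^*$. By contrast,
\eqref{eqRatios} controls the ratios $a_j/a_i$, and hence the means of
$\log a_n$. These can be followed down from a long block to $\{N\}$ just
as easily as up from $\{0\}$. A single pass along one orbit therefore
replaces the initial estimate, the bootstrap and the final duality
argument.
\end{remark}

\begin{remark}[Other sources]
The first inequality in \eqref{eqRatios} is a discrete instance of
Weis's estimate for convolutions with positive operator kernels on $L^p$
\cite{Weis}; see also Vogt's elementary proof of Weis's stability theorem
\cite{Vogt}. Testing an operator on the normalized orbit
$T^nx/\norm{T^nx}$ is a known device in the study of Ces\`aro-type
conditions; see for instance \cite[Sections 5 and 6]{ArnoldACB}. The step
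from \eqref{eqRatios} to Proposition \ref{propBlocks} imitates the proof
that the logarithm of a Muckenhoupt weight has bounded mean oscillation,
and telescoping averages over nested intervals is standard in that
theory. We have not seen these last two ideas applied to strongly Kreiss
bounded operators before.
\end{remark}


\end{document}
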